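\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sch}{\mathcal S}
\newcommand{\W}{\tilde W^{1,2}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Well posedness for the twisted Laplacian]{A short proof of well
posedness for the nonlinear Schr\"odinger equation for the twisted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q55, Secondary 42B37, 35G25}
\keywords{Twisted Laplacian, nonlinear Schr\"odinger equation, magnetic
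translations, well posedness}

\begin{abstract}
We give a short proof of the theorem of Ratnakumar and Sohani that the
subcritical nonlinear Schr\"odinger equation for the twisted Laplacian on
$\C^n$ is well posed in the Sobolev space $\W$, for their full class of
nonlinearities. After a cut-off in the $L^p$ norm, the equation is solved on
any bounded time interval by one contraction in $L^2_tL^p_z$. A single limit of
difference quotients along magnetic translations then gives Sobolev regularity,
continuity in time and stability together.
\end{abstract}

\maketitle

\section{Introduction}

The free Schr\"odinger equation
$$i\partial_tu(x,t)+\Delta u(x,t)=0,\qquad x\in\R^n,\ t\in\R,$$
is invariant under translations. Difference quotients of a solution are
therefore solutions, and the $H^1$ theory of the equation is a consequence of
its $L^2$ theory. In a constant magnetic field this invariance survives,
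provided that each translation is accompanied by a change of phase. We use this
symmetry to study a nonlinear equation.

The Hamiltonian in question is the twisted Laplacian, or special Hermite
operator,
\begin{equation}\label{L}
\LL=-\sum_{j=1}^n\Big[\Big(\partial_{x_j}-\frac i2y_j\Big)^2
+\Big(\partial_{y_j}+\frac i2x_j\Big)^2\Big],\qquad z=x+iy\in\C^n .
\end{equation}
Its spectral theory is described in \cite{T,T1}, and magnetic Schr\"odinger
operators in general are studied in \cite{AHS}. Strichartz estimates for
$e^{-it\LL}$ were proved by Ratnakumar \cite{Ra}. Nonlinear equations with a
constant magnetic field were treated by Cazenave and Esteban \cite{CE}, Zhang
and Zheng \cite{ZZ}, and Ratnakumar and Sohani \cite{RS}. For the energy space
and the critical power, see \cite{RS2,So}.

As in \cite{RS}, the problem to be solved is
\begin{equation}\label{nls}
i\partial_tu-\LL u=G(z,t,u),\qquad u(\cdot,t_0)=f .
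\end{equation}
Here $G$ is a $C^1$ function on $\C^n\times\R\times\C$ of the form
$G(z,t,w)=\psi(z,t,|w|)\,w$, where $\psi$ is complex valued and
\begin{equation}\label{psi}
|\psi|+|\nabla_z\psi|+r|\partial_r\psi|\le Cr^\alpha\quad\text{at }(z,t,r),
\qquad 0\le\alpha<\frac2{n-1}.
\end{equation}
For $n=1$ every $\alpha\ge0$ is allowed. Write $D_wG$ for the real differential
of $G$ in $w$. Besides the continuity of $G$, $\nabla_zG$ and $D_wG$, we need
only the following immediate consequences of the assumptions:
\begin{gather}
G(z,t,e^{i\beta}w)=e^{i\beta}G(z,t,w),\qquad\beta\in\R,\label{gauge}\\
|G|+|\nabla_zG|\le C_1|w|^{\alpha+1},\qquad |D_wG|\le C_1|w|^\alpha.
\label{growth}
\end{gather}

The data lie in the space $\W=\W(\C^n)$ of Definition \ref{sobolev}. A solution
on an interval $I$ is a function in $C(I;\W)$ which takes the initial value and
satisfies the equation in the sense of distributions. By Lemma \ref{equiv},
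this is the same as satisfying Duhamel's integral equation. The two theorems
below are the main results of \cite{RS}.

\begin{Theorem}[Local existence]\label{thm1}
Let $G$ be as above. For each $A>0$ there is $T=T(A)>0$ such that, whenever
$t_0\in\R$ and $\|f\|_{\W}\le A$, the problem \eqref{nls} has a unique solution
in $C([t_0-T,t_0+T];\W)$.
\end{Theorem}

\begin{Definition}
A solution $u$ on $(T_-,T_+)$ with initial value $f$ is \emph{stable} if the
following holds for every sequence $f_m\to f$ in $\W$ and every compact
interval $I\subset(T_-,T_+)$: the solutions $u_m$ with initial values $f_m$
exist on $I$ for large $m$, and $u_m\to u$ in $C(I;\W)$.
\end{Definition}

\begin{Theorem}\label{thm2}
The solution in Theorem \ref{thm1} extends to a maximal interval $(T_-,T_+)$.
It is unique in $C((T_-,T_+);\W)$ and stable. If $T_+$ is finite, then
$\|u(t)\|_{\W}\to\infty$ as $t\to T_+$, and likewise for $T_-$.
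\end{Theorem}

The proof in \cite{RS} follows Kato \cite{Ka}. The contraction takes place on a
ball of $L^\infty_t\W\cap L^q_t\tilde W^{1,p}$ equipped with a weaker metric.
This requires Strichartz estimates for admissible pairs, a chain rule in
$\tilde W^{1,p}$, and a proof that the ball is complete. Further arguments then
give continuity in time, uniqueness on longer intervals, stability for short
times, and stability up to the maximal time.

We replace this scheme by two steps. Put $p=\alpha+2$. First, $G$ becomes
globally Lipschitz from $L^p$ to $L^{p'}$ if its argument is retracted onto a
ball of $L^p$. Equations with such a nonlinearity are solved on any compact
interval by a contraction on the whole of $L^2_tL^p_z$ (Lemma \ref{lip}). In
the time variable this uses only Young's inequality $L^1*L^2\subset L^2$.
Second, the magnetic difference quotient with step $h$ of the solution with
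data $g$ solves an equation of the same kind, and that equation still makes
sense at $h=0$. We show that its solution is continuous in $(h,g)$ at $(0,f)$.
Varying $h$ gives $u\in C(I;\W)$, and varying $g$ gives stability
(Proposition \ref{main}). Thus no Sobolev norm enters the contraction, no chain
rule for Sobolev functions or weak compactness is used, and no estimate has to
be iterated over short intervals.

The ingredients have earlier sources. The integrable singularity of the
$L^{p'}\to L^p$ estimate is the basis of the local theory of Ginibre and Velo
\cite{GV}. Cutting off the nonlinearity by a norm of the solution is standard
for stochastic equations since de Bouard and Debussche \cite{BD}, and the same
retraction onto an $L^p$ ball is used by Sauerbrey and van Winden \cite{SW}.
Exponential weights in time go back to Bielecki \cite{Bi}, and magnetic
translations to Zak \cite{Z}. That their generators suit \eqref{nls} is an
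observation of \cite{RS}. Our dominated convergence step is Kato's argument for
continuous dependence \cite{Ka}, which Cazenave, Fang and Han \cite{CFH}
adapted to finite differences in Besov spaces. Deriving regularity from the
dependence on a symmetry parameter is in the spirit of Angenent \cite{An}. The
contribution of this note is to combine these ideas so that one fixed point
lemma and one limit prove both theorems.

Section \ref{spectral} recalls the spectral theory of $\LL$ and proves the
linear estimates. Section \ref{aux} contains the properties of $\W$ and the
fixed point lemma. The theorems are proved in Section \ref{local}, and the
Appendix justifies Duhamel's formula. No result of \cite{RS} is used.

\section{Spectral theory and linear estimates}\label{spectral}

We quote two classical facts about $\LL$; see \cite{T,T1}. First, $L^2(\C^n)$
has an orthonormal basis of eigenfunctions of $\LL$, the special Hermite
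functions. They belong to the Schwartz class $\Sch$ and have positive
eigenvalues. This defines the contractions $e^{-\omega\LL}$,
$\operatorname{Re}\omega\ge0$, and the unitary group $U(t)=e^{-it\LL}$. Second,
for $\operatorname{Re}\omega>0$ the operator $e^{-\omega\LL}$ has Mehler's
kernel
\begin{equation}\label{mehler}
(4\pi\sinh\omega)^{-n}
\exp\Big(-\frac{\coth\omega}4\,|z-\zeta|^2
-\frac i2\operatorname{Im}(z\cdot\bar\zeta)\Big).
\end{equation}
(The formula for complex $\omega$ follows from the real case by analyticity.)

Throughout the paper $\|\cdot\|_r$ is the norm of $L^r(\C^n)$, and
$$p=\alpha+2,\qquad \theta=n\Big(1-\frac2p\Big),\qquad k(t)=|\sin t|^{-\theta}.$$
The restriction on $\alpha$ in \eqref{psi} says precisely that $0\le\theta<1$.
Hence $k$ is locally integrable.

\begin{Lemma}\label{disp}
If $\phi\in\Sch$ and $\sin t\neq0$, then $\|U(t)\phi\|_p\le k(t)\|\phi\|_{p'}$.
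\end{Lemma}

\begin{proof}
We regularise as in \cite{Ra}. For $\omega=r+it$ with $r>0$ we have
$\operatorname{Re}\coth\omega>0$ and $|\sinh\omega|\ge|\sin t|$. So the kernel
\eqref{mehler} is bounded by $|\sin t|^{-n}$. Interpolation with the $L^2$
bound gives $\|e^{-\omega\LL}\phi\|_p\le k(t)\|\phi\|_{p'}$. As $r\to0$,
$e^{-\omega\LL}\phi\to U(t)\phi$ in $L^2$, and Fatou's lemma applies along a
subsequence.
\end{proof}

Let $I$ be a compact interval of length $|I|>0$ containing $0$. We work with
the spaces
$$Y=L^2(I;L^p),\qquad Y'=L^2(I;L^{p'}),\qquad X=C(I;L^2)\cap Y .$$
The finite sums $\sum a_j(t)\phi_j(z)$ with $a_j\in C(I)$ and $\phi_j\in\Sch$
form a dense subspace $\EE$ of $Y'$. For $F\in\EE$ put
$$\DD F(t)=-i\int_0^tU(t-s)F(s)\,ds .$$

\begin{Proposition}\label{linear}
The operator $\DD$ extends continuously from $\EE$ to a map $Y'\to X$. For
$f\in L^2$ and $F\in Y'$,
\begin{gather}
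\|U(\cdot)f+\DD F\|_X\le C_I\big(\|f\|_2+\|F\|_{Y'}\big),\label{est}\\
\|\DD F(t)\|_p\le\Big|\int_0^tk(t-s)\|F(s)\|_{p'}\,ds\Big|
\quad\text{for a.e. }t\in I.\label{volterra}
\end{gather}
\end{Proposition}

\begin{proof}
Let $F\in\EE$ and $\kappa=\int_{|t|\le|I|}k(t)\,dt$. Lemma \ref{disp} gives
\eqref{volterra}, and Young's inequality then gives
$\|\DD F\|_Y\le\kappa\|F\|_{Y'}$. In the same way, for any interval
$J\subset I$,
$$\Big\|\int_JU(-s)F(s)\,ds\Big\|_2^2
=\int_J\int_J\langle U(t-s)F(s),F(t)\rangle\,ds\,dt\le\kappa\|F\|_{Y'}^2 .$$
Taking for $J$ the interval between $0$ and $t$, we get
$\|\DD F(t)\|_2\le\kappa^{1/2}\|F\|_{Y'}$. Taking $J=I$, we get
$$\Big|\int_I\langle U(s)f,F(s)\rangle\,ds\Big|
\le\kappa^{1/2}\|f\|_2\|F\|_{Y'},$$
so $\|U(\cdot)f\|_Y\le\kappa^{1/2}\|f\|_2$ by duality. The estimates for $\DD$
pass to all $F\in Y'$ by density.
\end{proof}

\section{Auxiliary estimates}\label{aux}

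\begin{Definition}\label{sobolev}
Let $S$ range over the $2n$ operators
$$L_j=\partial_{x_j}+\frac i2y_j,\qquad M_j=\partial_{y_j}-\frac i2x_j,
\qquad 1\le j\le n .$$
The space $\W$ consists of the $f\in L^2(\C^n)$ such that every distribution
$Sf$ lies in $L^2$. Its norm is
$\|f\|_{\W}=\max\{\|f\|_2,\max_S\|Sf\|_2\}$.
\end{Definition}

Each $S$ has the form $\partial_\xi+i\ell(z)$, where $\xi$ is a coordinate
vector of $\R^{2n}$ and $\ell$ is a real linear form with $\ell(\xi)=0$. The
associated \emph{magnetic translations} and difference quotients are
$$\tau_hf(z)=e^{ih\ell(z)}f(z+h\xi),\qquad
\delta_h=\frac{\tau_h-1}h\quad(h\ne0),\qquad\delta_0=S .$$
The $\tau_h$, $h\in\R$, form a strongly continuous group of isometries of $L^r$
for $1\le r<\infty$.

\begin{Lemma}\label{trans}
\begin{enumerate}
\item[(a)] If $f\in L^2$, then $\delta_hf\to Sf$ in distributions as $h\to0$.
If $g\to f$ in $\W$ and $h\to0$, then $\delta_hg\to Sf$ in $L^2$.
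\item[(b)] $\tau_h$ commutes with $\LL$, and $\|U(t)f\|_{\W}=\|f\|_{\W}$.
\item[(c)] $\|f\|_p\le C_0\|f\|_{\W}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) In the sense of distributions $\frac d{dh}\tau_hf=\tau_hSf$, so that
\begin{equation}\label{average}
\delta_hf=\int_0^1\tau_{\sigma h}Sf\,d\sigma .
\end{equation}
Both assertions follow from this.

(b) The operator $\tau_h$ commutes with each first order operator in \eqref{L}.
For $S=L_j$ the only one to check is $\partial_{y_j}+\frac i2x_j$. There the
term $\frac i2h$ produced by shifting $x_j$ equals the term produced by
differentiating the phase. The case $S=M_j$ is symmetric. Hence $\tau_h$
commutes with $\LL$, and so with $U(t)$, by the uniqueness in Lemma
\ref{equiv}. Letting $h\to0$ in $\delta_hU(t)f=U(t)\delta_hf$ gives
$SU(t)f=U(t)Sf$.

(c) Since $|\tau_hf|=|f|(\cdot+h\xi)$, formula \eqref{average} gives
$$\big\||f|(\cdot+h\xi)-|f|\big\|_2\le\|\tau_hf-f\|_2\le|h|\,\|Sf\|_2$$
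in every coordinate direction. Thus $\big\||f|\big\|_{H^1}\le C\|f\|_{\W}$.
Finally, $H^1(\R^{2n})\subset L^p$ by Sobolev's theorem, as
$2\le p<\frac{2n}{n-1}$.
\end{proof}

The next lemma will be applied both to the solution and to its difference
quotients.

\begin{Lemma}\label{lip}
Let $N:Y\to Y'$ satisfy, for all $u,v\in Y$,
\begin{equation}\label{K}
\|N(u)(t)-N(v)(t)\|_{p'}\le K\|u(t)-v(t)\|_p\quad\text{for a.e. }t\in I.
\end{equation}
Then for each $f\in L^2$ the problem
$$i\partial_tu-\LL u=N(u),\qquad u(0)=f,$$
has exactly one solution $u\in X$. Moreover, if $v\in X$ satisfies
$i\partial_tv-\LL v=N(v)+E$ with $E\in Y'$, then
\begin{equation}\label{perturb}
\|u-v\|_X\le C\big(\|f-v(0)\|_2+\|E\|_{Y'}\big),
\end{equation}
where $C$ depends on $N$ only through $K$.
\end{Lemma}

\begin{proof}
By Proposition \ref{linear} and Lemma \ref{equiv}, the solutions in $X$ are the
fixed points in $Y$ of $u\mapsto U(\cdot)f+\DD N(u)$. Give $Y$ the equivalent
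norm $\|u\|_*=\|e^{-\lambda|t|}u\|_Y$. For $s$ between $0$ and $t$ we have
$|t|=|t-s|+|s|$. So \eqref{volterra}, \eqref{K} and Young's inequality give
$$\|\DD N(u)-\DD N(v)\|_*
\le K\Big(\int_{|t|\le|I|}e^{-\lambda|t|}k(t)\,dt\Big)\|u-v\|_*
\le\frac12\|u-v\|_*$$
once $\lambda=\lambda(K,I)$ is large. Hence there is exactly one fixed point.

For $v$ as in the statement,
$$u-v=U(\cdot)(f-v(0))-\DD E+\DD\big(N(u)-N(v)\big).$$
Absorbing the last term in the norm $\|\cdot\|_*$, we see from \eqref{est} that
$\|u-v\|_Y$ is bounded by the right side of \eqref{perturb}. By \eqref{K}, so
is $\|N(u)-N(v)\|_{Y'}$. A second use of \eqref{est} gives \eqref{perturb}.
\end{proof}

\section{Local existence and stability}\label{local}

The assumptions on $G$ are invariant under time translation, with the same
constant $C_1$. We may therefore take $t_0=0$. Since $1/p'=(\alpha+1)/p$,
H\"older's inequality gives
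\begin{equation}\label{holder}
\big\||a|^\alpha b\big\|_{p'}\le\|a\|_p^\alpha\|b\|_p .
\end{equation}
Fix $R>0$, and for $a\in L^p$ define the number $c(a)=R/\max(R,\|a\|_p)$. The
map $a\mapsto c(a)a$ is the identity on the ball $\|a\|_p\le R$ and sends $L^p$
into that ball. It is $2$-Lipschitz, because for $\|b\|_p\le\|a\|_p$
$$0\le\big(c(b)-c(a)\big)\|b\|_p\le c(a)\big(\|a\|_p-\|b\|_p\big)
\le\|a-b\|_p .$$
We first solve the truncated problem
\begin{equation}\label{trunc}
i\partial_tu-\LL u=G\big(z,t,c(u(t))\,u\big),\qquad u(0)=f .
\end{equation}
The cut-off factor depends on $t$ alone, so it passes through difference
quotients in $z$.

\begin{Proposition}\label{main}
Let $R>0$ and $I$ be arbitrary. For each $f\in\W$, the problem \eqref{trunc}
has exactly one solution $u_f\in X$. It belongs to $C(I;\W)$, and the map
$f\mapsto u_f$ is continuous from $\W$ to $C(I;\W)$.
\end{Proposition}

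\begin{proof}
By \eqref{growth} and \eqref{holder}, the right side of \eqref{trunc} has
$L^{p'}$ norm at most $C_1R^{\alpha+1}$ and satisfies \eqref{K} with
$K=CR^\alpha$. Lemma \ref{lip} provides $u_f$, together with the estimate
\begin{equation}\label{L2}
\|u_g-u_f\|_X\le C\|g-f\|_2 .
\end{equation}

\emph{The equation for the difference quotients.}
Fix one of the operators $S$. For $g\in\W$ write $c_g(t)=c(u_g(t))$ and
$w_g=c_gu_g$. For $h\in\R$ and $v\in Y$ define
\begin{gather*}
N_{h,g}(v)=\int_0^1\big[\partial_\xi G(P_\sigma)
+c_g\,D_wG(P_\sigma)\,v\big]\,d\sigma,\\
P_\sigma=\big(z+\sigma h\xi,\ t,\ (1-\sigma)w_g+\sigma\tau_hw_g\big).
\end{gather*}
This is affine in $v$ over $\R$. By \eqref{growth}, the two terms are bounded
by $C_1b^{\alpha+1}$ and $C_1b^\alpha|v|$, where $b=|w_g|+|\tau_hw_g|$. Since
$\|b(t)\|_p\le2R$, inequality \eqref{holder} shows that
\begin{equation}\label{dom}
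\|N_{h,g}(v)(t)\|_{p'}\le CR^\alpha\big(R+\|v(t)\|_p\big),
\end{equation}
and that $N_{h,g}$ satisfies \eqref{K} with $K$ independent of $h$ and $g$. For
every $h\in\R$, including $h=0$, Lemma \ref{lip} therefore gives a unique
solution $v_{h,g}\in X$ of
\begin{equation}\label{quot}
i\partial_tv-\LL v=N_{h,g}(v),\qquad v(0)=\delta_hg .
\end{equation}

Let $h\neq0$. By \eqref{gauge}, the fundamental theorem of calculus, and the
identity $\delta_hw_g=c_g\delta_hu_g$,
$$\delta_h\big[G(\cdot,t,w_g)\big]
=\frac{G(z+h\xi,t,\tau_hw_g)-G(z,t,w_g)}h=N_{h,g}(\delta_hu_g).$$
As $\delta_h$ commutes with $\LL$, the function $\delta_hu_g\in X$ solves
\eqref{quot}. Hence
\begin{equation}\label{ident}
v_{h,g}=\delta_hu_g\qquad(h\ne0).
\end{equation}

\emph{The limit.} We claim that
\begin{equation}\label{limit}
v_{h,g}\to v_{0,f}\ \text{ in }X\qquad\text{as }(h,g)\to(0,f)
\text{ in }\R\times\W .
\end{equation}
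It is enough to show that every sequence $(h_m,g_m)\to(0,f)$ has a subsequence
along which this holds. By \eqref{L2} we may thus assume that
$u_{g_m}(t)\to u_f(t)$ in $L^p$ for a.e.\ $t$. Put $v=v_{0,f}$ and
$E_m=N_{0,f}(v)-N_{h_m,g_m}(v)$. Estimate \eqref{perturb}, applied to
$N_{h_m,g_m}$, gives
$$\|v_{h_m,g_m}-v\|_X\le C\big(\|\delta_{h_m}g_m-Sf\|_2+\|E_m\|_{Y'}\big).$$
The first term tends to $0$ by Lemma \ref{trans}(a).

For the second, fix $t$ such that $v(t)\in L^p$ and $u_{g_m}(t)\to u_f(t)$ in
$L^p$. Then $c_{g_m}(t)\to c_f(t)$, and both $w_{g_m}(t)$ and
$\tau_{h_m}w_{g_m}(t)$ tend to $w_f(t)$ in $L^p$. Any subsequence has a further
one along which these two convergences hold a.e., with a common majorant
$B\in L^p$ \cite[Theorem 4.9]{Br}. Along it $E_m(t)\to0$ a.e., because the
derivatives of $G$ are continuous, and
$$|E_m(t)|\le CB^\alpha\big(B+|v(t)|\big)\in L^{p'}.$$
Hence $\|E_m(t)\|_{p'}\to0$. By \eqref{dom} and dominated convergence in $t$,
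we get $\|E_m\|_{Y'}\to0$. This proves \eqref{limit}.

\emph{Conclusion.} Take $g=f$ in \eqref{limit}. By \eqref{ident} and Lemma
\ref{trans}(a), $Su_f=v_{0,f}\in C(I;L^2)$. This holds for every $f\in\W$, so
\eqref{limit} with $h=0$ says that $Su_g\to Su_f$ in $C(I;L^2)$ as $g\to f$.
Since $S$ was arbitrary, these two facts and \eqref{L2} prove the proposition.
\end{proof}

It remains to remove the cut-off. By Lemma \ref{trans}(c), $C(I;\W)$ embeds in
$C(I;L^p)$ and in $X$. Consequently,
\begin{equation}\label{remove}
\begin{gathered}
\text{if $u\in C(I;\W)$ and $\max_I\|u(t)\|_p\le R$, then}\\
\text{$u$ solves \eqref{nls} on $I$ if and only if $u=u_f$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Two solutions on a compact interval $I\ni0$ both satisfy the bound in
\eqref{remove} when $R$ is large, and so they coincide. For existence, put
$R=2C_0A$, choose $T>0$ with $C_1R^\alpha\int_0^Tk(t)\,dt\le\frac12$, and take
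$I=[-T,T]$. By Duhamel's formula, Lemma \ref{trans}(b),(c) and
\eqref{volterra},
$$\|u_f(t)\|_p\le C_0A+C_1R^{\alpha+1}\int_0^Tk(s)\,ds\le R$$
for a.e.\ $t\in I$, and by continuity for all $t\in I$. Hence $u_f$ solves
\eqref{nls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Uniqueness was just proved on every compact interval containing the initial
time. So the solutions on open intervals containing $0$ are restrictions of a
single maximal solution $u$, defined on an interval $(T_-,T_+)$.

\emph{Blowup alternative.} Suppose that $0<t_1<T_+<\infty$ and
$\|u(t_1)\|_{\W}\le A$. By uniqueness, the solution which Theorem \ref{thm1}
provides at the initial time $t_1$ continues $u$ up to $t_1+T(A)$. Hence
$t_1+T(A)\le T_+$. In other words, $\|u(t)\|_{\W}>A$ for all $t$ close enough
to $T_+$, whatever $A$ is. The same argument applies at $T_-$.

\emph{Stability.} Let $f_m\to f$ in $\W$. It suffices to consider compact
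intervals $I\subset(T_-,T_+)$ with $0$ in their interior. Put
$R=1+\max_I\|u(t)\|_p$. Then $u=u_f$ on $I$ by \eqref{remove}, and
$u_{f_m}\to u$ in $C(I;\W)$ by Proposition \ref{main}. In particular
$\max_I\|u_{f_m}(t)\|_p\le R$ for large $m$. By \eqref{remove} again, $u_{f_m}$
is then the solution of \eqref{nls} on $I$ with initial value $f_m$.
\end{proof}

\begin{Remark}
If $T_+<\infty$, then already $\|u(t)\|_{\alpha+2}$ is unbounded on $[0,T_+)$.
Indeed, if it were bounded by $R$, then $u$ would agree there with
$u_f\in C([0,T_+];\W)$, contrary to the blowup alternative.
\end{Remark}

\section{Appendix}

We verify that the differential and integral forms of the equation agree. Only
Section \ref{spectral} is used here.

\begin{Lemma}\label{equiv}
Let $f\in L^2$ and $F\in Y'$. Then $u=U(\cdot)f+\DD F$ is the only function in
$C(I;L^2)$ such that $u(0)=f$ and $i\partial_tu-\LL u=F$ in distributions.
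\end{Lemma}

\begin{proof}
For $u\in C(I;L^2)$, the two conditions together mean that
\begin{equation}\label{weak}
\langle u(t),\phi\rangle=\langle f,\phi\rangle
-i\int_0^t\big(\langle u(s),\LL\phi\rangle+\langle F(s),\phi\rangle\big)\,ds,
\qquad t\in I,
\end{equation}
for all $\phi\in C_c^\infty(\C^n)$, or equivalently, by density, for all
$\phi\in\Sch$. If $F\in\EE$, then $U(\cdot)f+\DD F$ satisfies \eqref{weak},
because $\frac d{dt}U(t)\phi=-iU(t)\LL\phi$ in $L^2$. By \eqref{est} the same
holds for every $F\in Y'$. The difference $v$ of two solutions satisfies
\eqref{weak} with $f=0$ and $F=0$. If $\phi$ is a special Hermite function with
eigenvalue $\mu$, then $y(t)=\langle v(t),\phi\rangle$ solves $y'=-i\mu y$,
$y(0)=0$. These functions $\phi$ form a basis, so $v=0$.
\end{proof}

\end{document}
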